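# Interior second-order regularity for the evolutionary symmetric φ-Laplacian: the exact range of growth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burczak and Kaplický proved that local weak solutions of $u_t-\operatorname{div}A(Du)=f$, with symmetric gradient $Du$ and Orlicz growth $\varphi$, satisfy $\nabla u\in L^\infty_tL^2_x$ and $\nabla V(Du)\in L^2$ locally, provided $\varphi''$ is almost increasing. We prove that this conclusion holds for all weak solutions if and only if $\liminf_{t\to\infty}\varphi(t)\,t^{-2d/(d+2)}>0$. For power growth, the range $p\ge2$ thus becomes the optimal range $p\ge 2d/(d+2)$, endpoint included. Below it, we determine the threshold integrability of $u$ that restores regularity.

## 1. Introduction

### Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be open, and let $I$ be an open interval. We study
$$u_t-\operatorname{div}A(Du)=f\quad\text{in }\Omega\times I,\qquad Du=\tfrac12(\nabla u+\nabla u^T).\tag{1.1}$$
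The structural assumptions are those of [BK]. The N-function $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfies
$$(p_0-1)\varphi'(t)\le t\varphi''(t)\le(p_1-1)\varphi'(t)$$
for some $1<p_0\le p_1<\infty$. The map $A$ takes symmetric matrices to symmetric matrices, and
$$
\begin{aligned}
(A(P)-A(Q)):(P-Q)&\ge L^{-1}\varphi''(|P|+|Q|)\,|P-Q|^2,\\
|A(P)-A(Q)|&\le L\,\varphi''(|P|+|Q|)\,|P-Q|.
\end{aligned}
$$
We normalise $A(0)=0$ and put
$$V(P)=\sqrt{\varphi'(|P|)/|P|}\;P,\qquad p_*=\frac{2d}{d+2}.$$

Throughout, $f\in L^1_{\rm loc}(I;W^{1,2}_{\rm loc}(\Omega))$. A *weak solution* is a distributional solution $u\in C(I;L^2_{\rm loc}(\Omega))$ with $\varphi(|\nabla u|)\in L^1_{\rm loc}(\Omega\times I)$. We call it *regular* if
$$\nabla u\in L^\infty_{\rm loc}(I;L^2_{\rm loc}(\Omega))\quad\text{and}\quad\nabla V(Du)\in L^2_{\rm loc}(\Omega\times I).$$
Balls $B_r\subset B_R$ are concentric, and $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$.

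### Known results

Burczak and Kaplický [BK, Theorem 1] proved that weak solutions are regular if $\varphi''$ is almost increasing and $f,\nabla f\in L^2$. For $\varphi=t^p$ this means $p\ge2$. They left the subquadratic case as a question. I know of no later extension of this range for local weak solutions of (1.1). The closest results are the following.

* Berselli and Růžička [BR] prove second-order regularity up to the boundary for the Cauchy–Dirichlet problem with regular data. They treat potential operators with $(p,\delta)$-structure, for all $p>1$ and $\delta>0$.
* Stationary systems with general $\varphi$ are treated by Behn and Diening [BD] and by Giannetti and Passarelli di Napoli [GP].
* For systems depending on the *full* gradient, Scheven [Sc] treats $p_*<p<2$. Uhlenbeck systems with Orlicz growth are treated in [DSS] assuming $\nabla u\in L^2_{\rm loc}$, and in [OSS] assuming $p_0>p_*$.
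* For full-gradient systems of $p$-Laplace type with $p\le p_*$, Bögelein, Duzaar, Gianazza and Liao [BDGL] prove boundedness and higher integrability of the gradient, assuming $u\in L^\gamma_{\rm loc}$ with $\gamma>d(2-p)/p$. They record that at $p=p_*$ this assumption is known to be unnecessary for the scalar equation. They leave open the case of systems, and the existence of a quantitative bound at $p=p_*$.

### New results

Constants depend only on $d,p_0,p_1,L$ unless stated otherwise. The first theorem needs no further condition on $\varphi$.

**Theorem 1.** Let $u$ be a weak solution, $r<R$, $B_R\Subset\Omega$ and $[s,T]\subset I$. If $\nabla u(s)\in L^2(B_R)$, then
$$
\begin{aligned}
&\sup_{s\le t\le T}\int_{B_r}|\nabla u(t)|^2+\int_s^T\!\!\int_{B_r}|\nabla V(Du)|^2\\
&\quad\le C\int_{B_R}|\nabla u(s)|^2+\frac C{(R-r)^2}\int_s^T\!\!\int_{B_R}\varphi(|\nabla u|)+C\Big(\int_s^T\|\nabla f\|_{L^2(B_R)}\Big)^2.
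\end{aligned}\tag{1.2}
$$
Consequently $u$ is regular if and only if $\nabla u\in L^2_{\rm loc}$. In that case, for $Q_R\Subset\Omega\times I$,
$$\sup_{t_0-r^2\le t\le t_0}\int_{B_r}|\nabla u|^2+\int_{Q_r}|\nabla V(Du)|^2\le\frac C{(R-r)^2}\int_{Q_R}\big(\varphi(|\nabla u|)+|\nabla u|^2\big)+C(R-r)^2\int_{Q_R}|\nabla f|^2.\tag{1.3}$$

If $\varphi''$ is almost increasing, then $t^2\le C(\varphi(t)+\varphi(\delta_0))/\varphi''(\delta_0)$, so (1.3) contains the main estimate of [BK]. Our main result says exactly when regularity is automatic.

**Theorem 2.** For given $d$, $\varphi$ and $A$, the following are equivalent.

* (a) $\displaystyle\liminf_{t\to\infty}\varphi(t)/t^{p_*}>0$.
* (b) Every weak solution is regular.
* (c) Every weak solution with $f=0$ has $\nabla u\in L^2_{\rm loc}$.
* (d) Every weak solution with $f=0$ has $\nabla V(Du)\in L^2_{\rm loc}$.

Suppose (a) fails and $\Omega$ is a ball. Then for a dense $G_\delta$ set of initial data in $L^2(\Omega)$, the solution with $f=0$ and zero boundary values has $Du\notin L^2(Q)$ and $\nabla V(Du)\notin L^2(Q)$ on every cylinder $Q\Subset\Omega\times(0,\infty)$.

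The next theorem is quantitative and also applies below $p_*$. It uses only the lower bound
$$\varphi(t)\ge\nu t^p\quad\text{for }t\ge\delta,\qquad\text{where }1<p\le2,\ \nu>0,\ \delta\ge0.\tag{H}$$

**Theorem 3.** Assume (H). Let either $\gamma=4/p$ and $m=1$, or
$$2\le\gamma<\frac4p,\qquad\gamma>\frac{d(2-p)}p,\qquad m=\frac{4-d(2-p)}{p\gamma-d(2-p)}.$$
Then every weak solution $u\in L^\gamma_{\rm loc}(\Omega\times I)$ is regular. If $Q_1=B_1\times(-1,0)\Subset\Omega\times I$, then
$$\sup_{-1/4\le t\le0}\int_{B_{1/2}}|\nabla u|^2+\int_{Q_{1/2}}|\nabla V(Du)|^2\le C\big(K_0+\delta^2+W^{2/\gamma}+W^m\big),\tag{1.4}$$
where $C$ depends also on $p,\nu,\gamma$, and
$$K_0=\int_{Q_1}\varphi(|\nabla u|)+\Big(\int_{-1}^0\|\nabla f\|_{L^2(B_1)}\Big)^2,\qquad W=\int_{Q_1}|u-(u(t))_{B_1}|^\gamma.$$

Here $(\cdot)_B$ is the mean over $B$. Other cylinders reduce to $Q_1$ by translation and the scaling $R^{-1}u(Rx,R^2t)$, which leaves $A$ unchanged.

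If $p>p_*$, one may take $\gamma=2$, so (1.4) involves only energy norms of $u$. Every $\varphi$ satisfies (H) with $p=\min\{p_0,2\}$. Hence solutions in $L^4_{\rm loc}$ are regular for every $\varphi$, in every dimension.

**Proposition 4.** Let $A(P)=|P|^{p-2}P$ and $d\ge3$.

* (a) For $p=p_*$ there is a family of solutions with $f=0$ that is bounded in $L^\infty_tL^2_x\cap L^p_tW^{1,p}_x$, while $\|\nabla u\|_{L^2(Q)}$ and $\|u\|_{L^\infty(Q)}$ are unbounded on a fixed interior cylinder $Q$.
* (b) For $1<p<p_*$ put $\gamma_*=\min\{4,d(2-p)\}/p$. There is a weak solution, with admissible $f$, that lies in $C(I;L^\gamma_{\rm loc})$ for all $\gamma<\gamma_*$ and has $\nabla u\notin L^2_{\rm loc}$.

Thus the threshold $\gamma_*$ in Theorem 3 cannot be lowered. We do not decide the borderline case $\gamma=d(2-p)/p$ when $2-4/d<p<p_*$.

Theorems 1–3 and Proposition 4(a) also hold for $u_t-\operatorname{div}A(\nabla u)=f$ with $u$ valued in $\mathbb R^N$, $N\ge1$. In the proofs, read $\nabla$ for $D$ and take $\mathcal L(P)=P$ in Lemma 6. This answers the two questions from [BDGL] for the model system. Proposition 4(a) rules out a bound in terms of the energy norms, and yet the following holds.

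**Corollary 5.** Let $d\ge3$ and $p=p_*$. Every weak solution of the system $u_t=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ is locally bounded.

*Proof.* By Theorem 2 and Sobolev's inequality, $u\in L^\gamma_{\rm loc}$ for some $\gamma>2$. At $p=p_*$, such solutions are locally bounded by [BDGL, Theorem 1.1]. ∎

### Method

It is suggested in [BK] to move the derivative off $A(Du)$ in the cut-off term, with the remark that this requires derivatives rather than differences. In the stationary setting, [GP] justifies this step by regularisation. We show that it does work for differences once they are averaged over a suitable radial measure. Averaged differences are familiar from [BBM].

To remove the assumption $\nabla u\in L^2$, we prove interpolation inequalities for these averages, using Hedberg's idea of optimising a radius pointwise [He]. The critical case needs in addition an iteration of De Giorgi type over scales.

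## 2. Preliminaries

We use the following standard facts; see [DE] and [BK, Appendix]. Both $\varphi$ and its conjugate $\varphi^*$ are doubling, and $\varphi(t)\ge\varphi(1)t^{p_0}$ for $t\ge1$. Young's inequality gives $\varphi'(s)t\le\varepsilon\varphi(s)+C_\varepsilon\varphi(t)$. Moreover,
$$\varphi(t)\approx t\varphi'(t)\approx t^2\varphi''(t)\approx\varphi^*(\varphi'(t)),\qquad|V(P)|^2\approx\varphi(|P|),\qquad|A(P)|\le C\varphi'(|P|),$$
$$(A(P)-A(Q)):(P-Q)\approx|V(P)-V(Q)|^2\approx\varphi''(|P|+|Q|)|P-Q|^2.\tag{2.1}$$
Since $\varphi'$ is increasing and $(\varphi')^2\approx\varphi\varphi''$, it follows that
$$\varphi'(|P|)\,|P-Q|\le C\,|V(P)-V(Q)|\,\varphi(|P|+|Q|)^{1/2}.\tag{2.2}$$

Whenever (H) is assumed, we write $q=2/p\in[1,2)$ and let constants depend on $p,\nu$. Then
$$|P-Q|\le\delta+\varepsilon|P|+C_\varepsilon|V(P)-V(Q)|^q\qquad(0<\varepsilon\le1).\tag{2.3}$$
Indeed, if $|P-Q|>\delta+\varepsilon|P|$, then $|P|+|Q|\le3|P-Q|/\varepsilon$. So (2.1) gives
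$$|V(P)-V(Q)|^2\ge c\varepsilon^2\varphi(|P|+|Q|)\ge c\varepsilon^2\nu|P-Q|^p.$$

Write $\Delta_yF(x)=F(x+y)-F(x)$. Let $d\xi$ be normalised surface measure on $S^{d-1}$, and define probability measures $\mu_\rho$ by
$$\int F\,d\mu_\rho=\frac1\rho\int_0^\rho\!\!\int_{S^{d-1}}F(s\xi)\,d\xi\,ds.$$
Fix a radial mollifier $0\le k\in C_c^\infty(B_{1/2})$, and put $k_\rho=\rho^{-d}k(\cdot/\rho)$ and $F_\rho=k_\rho*F$. The density of $\mu_\rho$ is radially decreasing and at least $c\rho^{-d}$ on $B_\rho$. Hence, with $M$ the Hardy–Littlewood maximal operator,
$$|F-F_\rho|+\rho|\nabla F_\rho|\le C\int|\Delta_yF|\,d\mu_\rho(y),\qquad\int|F(x+y)|\,d\mu_\rho(y)\le MF(x).\tag{2.4}$$

The next lemma replaces the inequality $|\nabla^2v|\le C|\nabla Dv|$.

**Lemma 6.** Let $v\in W^{1,1}_{\rm loc}$. For each $\rho$ and almost every $x$ with $\overline{B_\rho(x)}$ in the domain,
$$\Big|\int\Delta_yv(x)\,d\mu_\rho\Big|+|v(x)-v_\rho(x)|\le C\rho\int|\Delta_yDv(x)|\,d\mu_\rho.\tag{2.5}$$
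The bound on $|v-v_\rho|$ holds outside a null set independent of $\rho$.

*Proof.* Let $v$ be smooth, and put $\mathcal L(P)=2P-(\operatorname{tr}P)\,\mathrm{Id}$. Then $\operatorname{div}\nabla v=\operatorname{div}\mathcal L(Dv)$. By the divergence theorem and $\int\xi\,d\xi=0$, the spherical mean $a(s)=\int v(x+s\xi)\,d\xi$ satisfies
$$a'(s)=\int\nabla v(x+s\xi)\,\xi\,d\xi=\int\mathcal L\big(Dv(x+s\xi)-Dv(x)\big)\,\xi\,d\xi.$$
So for $s\le\rho$, the quantity $|a(s)-v(x)|$ is bounded by the right side of (2.5). Both $\int\Delta_yv\,d\mu_\rho$ and $v_\rho-v$ are averages of $a(s)-v(x)$ over such $s$.

For general $v$, approximate in $W^{1,1}_{\rm loc}$; both sides converge in $L^1_{\rm loc}$. The last assertion follows from rational $\rho$, because $v_\rho(x)$ is continuous in $\rho$ and the right side is nondecreasing in $\rho$. ∎

For a vector field $v$, define
$$X_h(r)=\frac1{h^2}\int_{B_r}\!\int|\Delta_yv|^2\,d\mu_h\,dx,\qquad Y_h(r)=\frac1{h^2}\int_{B_r}\!\int|\Delta_yV(Dv)|^2\,d\mu_h\,dx.$$
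For $v=u(t)$ we write $X_h(r,t)$ and $Y_h(r,t)$. By (2.4) and the fundamental theorem of calculus,
$$\int_{B_r}|\nabla v_h|^2\le CX_h(r),\qquad\int_{B_r}|\nabla(V(Dv))_h|^2\le CY_h(r),\qquad X_h(r)\le\int_{B_{r+h}}|\nabla v|^2.\tag{2.6}$$
By weak compactness, bounds on $X_h,Y_h$ that are uniform as $h\to0$ therefore give the corresponding bounds on $\nabla v$ and $\nabla V(Dv)$.

## 3. The energy estimate and Theorem 1

**Lemma 7.** Let $u$ be any weak solution, $B_R\Subset\Omega$, $[s,T]\subset I$, $\ell=R-r>0$ and $0<h\le\ell/4$. Then
$$\sup_{[s,T]}X_h(r,\cdot)+\int_s^TY_h(r,t)\,dt\le CX_h(r+\tfrac\ell2,s)+\frac C{\ell^2}\int_s^T\!\!\int_{B_R}\varphi(|\nabla u|)+C\Big(\int_s^T\|\nabla f\|_{L^2(B_R)}\Big)^2.$$

*Proof.* Choose $\eta\in C_c^\infty(B_{r+\ell/2})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, and $|\nabla^j\eta|\le C\ell^{-j}$ for $j=1,2$. Put $\zeta=\eta^2$, and abbreviate $A=A(Du)$, $V=V(Du)$. For $|y|\le h$ and $t\in[s,T]$,
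$$\frac12\int\zeta|\Delta_yu|^2\Big|_s^t+\int_s^t\!\!\int\zeta\,\Delta_yA:\Delta_yDu=\int_s^t\mathcal R_y+\int_s^t\!\!\int\zeta\,\Delta_yf\cdot\Delta_yu,\tag{3.1}$$
where $\mathcal R_y=-\int\Delta_yA:(\Delta_yu\otimes\nabla\zeta)\,dx$.

To justify (3.1), mollify the equation for $\Delta_yu$ in space. The mollified function is absolutely continuous in time with values in $L^2(\operatorname{supp}\eta)$, so we may test with $\zeta$ times it. We can then remove the mollification, because locally $\Delta_yu\in C_tL^2_x\cap L^\varphi$, $\nabla\Delta_yu\in L^\varphi$ and $A\in L^{\varphi^*}$, and both $\varphi$ and $\varphi^*$ are doubling.

Discrete integration by parts gives
$$\mathcal R_y=\int A:\big((\Delta_yu+\Delta_{-y}u)\otimes\nabla\zeta\big)+\int A:\big(\Delta_{-y}u\otimes\Delta_{-y}\nabla\zeta\big)=:\mathcal R_y'+\mathcal R_y''.$$
By Young's inequality,
$$|\mathcal R_y''|\le\frac{Ch^2}{\ell^2}\int_0^1\!\!\int_{B_{r+\ell/2+h}}\varphi'(|Du(x)|)\,|\nabla u(x-\tau y)|\,dx\,d\tau\le\frac{Ch^2}{\ell^2}\int_{B_R}\varphi(|\nabla u|).$$
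We integrate $\mathcal R'_y$ in $y$ before taking absolute values. The symmetry of $\mu_h$, Lemma 6 and (2.2) give
$$
\begin{aligned}
\Big|\int\mathcal R_y'\,d\mu_h\Big|&\le\frac{Ch}\ell\iint\eta\,\varphi'(|Du|)\,|\Delta_yDu|\,d\mu_h\,dx\\
&\le\varepsilon\iint\zeta|\Delta_yV|^2\,d\mu_h\,dx+\frac{C_\varepsilon h^2}{\ell^2}\int_{B_R}\varphi(|Du|).
\end{aligned}
$$
Finally,
$$\Big|\iint\zeta\,\Delta_yf\cdot\Delta_yu\,d\mu_h\,dx\Big|\le h\|\nabla f\|_{L^2(B_R)}\Big(\iint\zeta|\Delta_yu|^2\,d\mu_h\,dx\Big)^{1/2}.$$
Integrate (3.1) against $\mu_h$ and absorb the $\varepsilon$-term using (2.1). Take the supremum in $t$, which is finite, and absorb the last factor above by Young's inequality. Dividing by $h^2$ finishes the proof. ∎

**Proof of Theorem 1.** Letting $h\to0$ in Lemma 7 and using (2.6) gives (1.2). If $\nabla u\in L^2_{\rm loc}$, then almost every $s$ is admissible, so $u$ is regular.

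Averaging (1.2) over $s\in(t_0-4r^2,t_0-r^2)$ gives (1.3) for $R=2r$. In general, put $\rho=(R-r)/2$. Cover $Q_r$ by closed cylinders of radius $\rho$ with vertices in $\overline{Q_r}$, such that the cylinders of radius $2\rho$ have bounded overlap. The larger cylinders lie in $Q_R$, and summing the estimates gives (1.3). ∎

## 4. Interpolation at scale h

This section does not use the equation. Assume (H). Fix $r<R\le1$, $\ell=R-r$ and $0<h\le\ell/4$, and put $B'=B_{r+\ell/2}$. Let $v\in L^2(B_{R+h})$ with $\varphi(|\nabla v|)\in L^1(B_{R+h})$. Write $V=V(Dv)$ and
$$g=\mathbf 1_{B_R}\,\frac1h\Big(\int|\Delta_yV|^2\,d\mu_h\Big)^{1/2},\qquad G=\big(M(g^q)\big)^{1/q}.$$
Since $2/q=p>1$, the maximal theorem gives
$$\int G^2\le CY_h(R).\tag{4.1}$$

**Lemma 8.** Put $\Lambda=|Dv_h|+h^{-1}|v-v_h|$. Almost everywhere in $B'$,
$$\Lambda\le C\big(\delta+|Dv_\rho|+(\rho G)^q\big)\qquad\text{for all }\rho\in[h,\ell/2],\tag{4.2}$$
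$$|v-v_h|\le|v_\sigma-v_h|+Ch\big(\delta+\varepsilon|Dv_h|\big)+C_\varepsilon\,\sigma(hG)^q\qquad\text{for all }\sigma\in(0,h],\ \varepsilon\in(0,1].\tag{4.3}$$

*Proof.* By (2.4), $|V-V_h|\le Chg$ and $|\nabla V_h|\le Cg$ in $B_R$. Let $x\in B'$ and $0<\rho\le\ell/2$. Using (2.4) again, and $g\le G$ a.e., we get
$$\int|\Delta_y(V-V_h)(x)|^q\,d\mu_\rho\le Ch^qG(x)^q.$$
Integration along rays and Jensen's inequality give
$$\int|\Delta_yV_h(x)|^q\,d\mu_\rho\le\rho^q\int|\nabla V_h(x+y)|^q\,d\mu_\rho\le C\rho^qG(x)^q.$$
Hence (2.3) yields
$$S_\rho:=\int|\Delta_yDv|\,d\mu_\rho\le\delta+\varepsilon|Dv|+C_\varepsilon\big((\rho+h)G\big)^q.\tag{4.4}$$
By (2.4), $|Dv|\le|Dv_\rho|+CS_\rho$. Using (4.4) with a small fixed $\varepsilon$, we obtain
$$|Dv|\le2|Dv_\rho|+C\delta+C(\rho G)^q\qquad(h\le\rho\le\ell/2).\tag{4.5}$$

By (2.4) and Lemma 6, $\Lambda\le|Dv|+CS_h$. Together with (4.4) and (4.5), this gives (4.2).

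Lemma 6 also gives $|v-v_\sigma|\le C\sigma S_\sigma$. Inserting (4.4), and then (4.5) with $\rho=h$, gives (4.3). ∎

Splitting $v=(v-v_h)+v_h$, we also have, for $0<\tau\le h$,
$$\tau^2X_\tau(r)\le8\int_{B_{r+h}}|v-v_h|^2+2\tau^2\int_{B_{r+h}}|\nabla v_h|^2.\tag{4.6}$$

**Lemma 9.** Let $\gamma,m$ be as in Theorem 3, and let $v\in L^\gamma(B_R)$. There is $n=n(d,p,\gamma)$ such that for every $\kappa>0$,
$$X_h(r)\le\kappa Y_h(R)+C\delta^2+\frac C{\ell^2}\int_{B_R}|v|^2+C\kappa^{-n}\Big(\int_{B_R}|v|^\gamma\Big)^m.$$

*Proof.* Note that $m\ge1$. Put $b=\frac d\gamma(1-\frac1m)$. A direct computation gives
$$\beta:=p-(2-p)b=\frac4{m\gamma}>0,$$
and therefore $qb<1+b$. Let
$$\omega(x)=\sup_{\rho>0}\rho^{b-d}\int_{B_\rho(x)\cap B_R}|v|.$$
Since $\frac1{m\gamma}=\frac1\gamma-\frac bd$, the Hardy–Littlewood–Sobolev inequality (the maximal theorem if $b=0$) gives
$$\int\omega^{4/\beta}\le C\Big(\int_{B_R}|v|^\gamma\Big)^m.\tag{4.7}$$

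In $B'$ we have $|v_\rho|+\rho|Dv_\rho|\le C\omega\rho^{-b}$ for $\rho\le\ell/2$. We claim that a.e. in $B'$,
$$\Lambda\le C\big(\delta+\omega\rho^{-1-b}+(\rho G)^q\big)\qquad\text{for all }0<\rho\le\ell/2.\tag{4.8}$$
For $\rho\ge h$ this follows from (4.2). For $\rho<h$, use (4.3) with $\varepsilon=1$ and $\sigma=h(\rho/h)^q$, and note that
$$\frac\sigma h(hG)^q=(\rho G)^q,\qquad h^{-1-b}\le\frac{\sigma^{-b}}h=h^{-1-b}\Big(\frac h\rho\Big)^{qb}\le\rho^{-1-b}.$$

We may assume $v\not\equiv0$ on $B_R$, so that $\omega>0$. At a given point, define $\rho_0$ by $\omega\rho_0^{-1-b}=(\rho_0G)^q$, with $\rho_0=\infty$ if $G=0$. If $\rho_0\le\ell/2$, use (4.8) with $\rho=\rho_0$. Otherwise use (4.2) with $\rho=\ell/2$. In both cases
$$\Lambda\le C\big(\delta+|Dv_{\ell/2}|+(\omega G^{1+b})^\vartheta\big),\qquad\vartheta=\frac q{1+b+q}.$$
Since $\vartheta(1+b)+\vartheta\beta/2=1$, Young's inequality gives
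$$(\omega G^{1+b})^{2\vartheta}\le\kappa G^2+\kappa^{-n}\omega^{4/\beta},\qquad n=\frac{2(1+b)}\beta.$$
Also $\|Dv_{\ell/2}\|_{L^2(B')}\le C\ell^{-1}\|v\|_{L^2(B_R)}$.

Finally, apply Korn's inequality $\|\nabla w\|_2\le\sqrt2\|Dw\|_2$ to $w=\chi v_h$, where $\chi$ is a cut-off between $B_{r+\ell/4}$ and $B'$. With (4.6) for $\tau=h$, this gives
$$X_h(r)\le C\int_{B'}\Lambda^2+C\ell^{-2}\int_{B_R}|v|^2.$$
Now use (4.1) and (4.7), and rename $\kappa$. ∎

At the critical exponent we compare two scales instead.

**Lemma 10.** Let $d\ge3$, $p=p_*$ and $\alpha=2/(d+2)$. For $0<\theta\le1$,
$$(\theta h)^2X_{\theta h}(r)\le C\theta^2h^2X_h(R)+C\delta^2h^2+C_\theta\big(h^2X_h(R)\big)^\alpha\,h^2Y_h(R).$$
The constants do not depend on $\ell$ or $h$, and $C$ does not depend on $\theta$.

*Proof.* Put $E=(h^2X_h(R))^{1/2}$; we may assume $E>0$. For $x\in B'$ and $B=B_{h/2}(x)$,
$$\int_B|v-(v)_B|^2\le\frac1{|B|}\int_B\int_B|v(z')-v(z)|^2\,dz'\,dz\le CE^2.$$
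The kernel $k_\sigma-k_h$ has mean zero, so
$$|v_\sigma(x)-v_h(x)|\le C\sigma^{-d/2}E\qquad(0<\sigma\le h).\tag{4.9}$$
Define $\sigma_0$ by $\sigma_0^{-d/2}E=\sigma_0(hG)^q$, with $\sigma_0=\infty$ if $G=0$. Since $q=(d+2)/d$, the common value is $E^\alpha hG$.

Use (4.3) with $\varepsilon=\theta$ and $\sigma=\min\{\sigma_0,h\}$. The first term on its right side vanishes if $\sigma=h$, and is bounded by (4.9) otherwise. Thus
$$|v-v_h|\le Ch(\delta+\theta|Dv_h|)+C_\theta E^\alpha hG\quad\text{a.e. in }B'.$$
Insert this into (4.6) with $\tau=\theta h$, and use (2.6) and (4.1). ∎

## 5. Proof of Theorem 3

By scaling it suffices to prove (1.4). For $\frac12\le r\le\frac34$ and $h\le\frac1{64}$, define the finite quantities
$$\Psi_h(r)=\int_{-r^2}^0Y_h(r,t)\,dt,\qquad\Phi_h(r)=\sup_{-r^2\le t\le0}X_h(r,t)+\Psi_h(r).$$
Let $\frac12\le r<R\le\frac34$, $\ell=R-r$ and $J=(-R^2,-r^2)$. Then $|J|\ge\ell$. If $h\le\ell/8$, Lemma 7 gives, for every weak solution,
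$$\Phi_h(r)\le CX_h(r+\tfrac\ell2,s)+C\ell^{-2}K_0\qquad\text{for all }s\in J.\tag{5.1}$$

Put $w=u-(u(t))_{B_1}$ and $K=K_0+\delta^2+W^{2/\gamma}+W^m$. By Chebyshev's inequality there is $s\in J$ with $\varphi(|\nabla u(s)|)\in L^1(B_1)$ and
$$Y_h(R,s)\le\frac3\ell\Psi_h(R),\qquad\int_{B_1}|w(s)|^\gamma\le\frac3\ell W.$$
Apply Lemma 9 to $v=w(s)$, with radii $r+\ell/2<R$ and $\kappa=c\ell$ for a small constant $c$. Then (5.1) becomes
$$\Phi_h(r)\le\tfrac12\Psi_h(R)+C\ell^{-n'}K\qquad(h\le\ell/8)\tag{5.2}$$
for some $n'=n'(d,p,\gamma)\ge2$.

If instead $h>\ell/8$, then directly $\Psi_h(r)\le Ch^{-2}\int_{Q_1}\varphi(|Du|)\le C\ell^{-2}K$. So for fixed $h$,
$$\Psi_h(r)\le\tfrac12\Psi_h(R)+C(R-r)^{-n'}K\qquad\text{for all }\tfrac12\le r<R\le\tfrac34.$$
As $\Psi_h$ is bounded, the standard iteration lemma [Gi, Lemma 6.1] gives $\Psi_h(5/8)\le CK$. Now (5.2) with $r=1/2$, $R=5/8$ gives $\Phi_h(1/2)\le CK$, uniformly in $h$. Letting $h\to0$ proves (1.4). ∎

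## 6. Theorem 2: sufficiency

We prove (a)⇒(b). Clearly (b) implies (c) and (d).

If $d=2$, Theorem 3 applies with $p=\min\{p_0,2\}>1=p_*$ and $\gamma=2$. So let $d\ge3$. Then (a) gives (H) with $p=p_*$, for which $d(2-p)/p=2$. By Theorem 3 and scaling, it suffices to show that $u\in L^\gamma(Q_{1/4})$ for some $\gamma=\gamma(d)>2$ whenever $Q_1\Subset\Omega\times I$.

Let $\theta\le1/4$ and $h_0\le1/64$ be positive numbers to be chosen. Set
$$h_j=\theta^jh_0,\qquad r_j=\tfrac12+2^{-j-2},\qquad\ell_j=r_j-r_{j+1}=2^{-j-3},\qquad Z_j=h_j^2\,\Phi_{h_j}(r_j).$$
Note that $h_j\le\ell_j/8$.

Apply (5.1) with step $h_{j+1}$ and radii $r_{j+1}<r_j$. Estimate its first term by Lemma 10, with $h=h_j$ and radii $r_{j+1}+\ell_j/2<r_j$. Then average over $s\in(-r_j^2,-r_{j+1}^2)$. Since $4^jh_j^2\le\theta^jh_0^2$, we obtain
$$Z_{j+1}\le C_1\theta^2Z_j+C_\theta\,2^jZ_j^{1+\alpha}+C_2\,\theta^jh_0^2(\delta^2+K_0).\tag{6.1}$$
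Here $C_1$ is independent of $\theta$, and all constants are independent of $j$ and $h_0$.

Choose the parameters in the following order.

1. Choose $\theta$ with $C_1\theta\le1/3$ and $2\theta^\alpha\le1$.
2. Choose $z>0$ with $C_\theta z^\alpha\le\theta/3$.
3. Choose $h_0$ with $C_2h_0^2(\delta^2+K_0)\le\theta z/3$ and $Z_0\le z$.

The last choice is possible because $Z_0\to0$ as $h_0\to0$. Indeed, $V(Du)\in L^2(Q_1)$, and translations are uniformly continuous on the compact set $\{u(t):-1\le t\le0\}\subset L^2(B_1)$.

If $Z_j\le z\theta^j$, then each term on the right of (6.1) is at most $z\theta^{j+1}/3$. Hence $Z_j\le z\theta^j$ for all $j$.

Fix $t\in[-1/4,0]$ and put $w_j=u_{h_{j+1}}(t)-u_{h_j}(t)$. By (2.4) and (4.9),
$$\|w_j\|_{L^2(B_{1/4})}\le C'\theta^{j/2},\qquad\|w_j\|_{L^\infty(B_{1/4})}\le C'\theta^{j(1-d)/2},$$
with $C'$ independent of $j$ and $t$. By interpolation,
$$\|w_j\|_{L^\gamma(B_{1/4})}\le C'\theta^{\,j\left(\frac12-d\left(\frac12-\frac1\gamma\right)\right)}.$$
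This is summable for $2<\gamma<2d/(d-1)$. Since $u(t)=u_{h_0}(t)+\sum_jw_j$, the norm $\|u(t)\|_{L^\gamma(B_{1/4})}$ is bounded uniformly in $t$. ∎

## 7. Theorem 2: necessity

We prove the last assertion of Theorem 2. It shows that (c) and (d) both fail when (a) fails. Let $\Omega$ be a ball, $f=0$ and $H=L^2(\Omega)$.

**The solution map.** Korn's inequality $\int\varphi(|\nabla v|)\le C\int\varphi(|Dv|)$ holds on $W_0^{1,\varphi}(\Omega)$ [DRS, Theorem 6.10]. Put $\mathcal Av=-\operatorname{div}A(Dv)$. For $\tau>0$, the operator $\mathrm{Id}+\tau\mathcal A$ is then monotone, hemicontinuous and coercive from the reflexive space $W_0^{1,\varphi}\cap H$ to its dual. By the Browder–Minty theorem it is onto. So the part of $\mathcal A$ in $H$ is maximal monotone.

Its domain is dense in $H$. Indeed, if $v\in C_c^\infty(\Omega)$ and $w+\tau\mathcal Aw=v$, then testing with $w-v$ and using Young's inequality gives $\|w-v\|_H^2\le C\tau\int\varphi(|Dv|)$.

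By Kōmura's theorem [Br, Théorème 3.1], each $u_0$ in the domain gives a Lipschitz curve $u:[0,\infty)\to H$ with $u(0)=u_0$ and $u'=-\mathcal Au$ a.e. By (2.1), two such solutions satisfy
$$\|u(t)-v(t)\|_H^2+c\int_0^t\!\!\int_\Omega|V(Du)-V(Dv)|^2\le\|u_0-v_0\|_H^2.\tag{7.1}$$

Now let data from the domain converge to an arbitrary $u_0\in H$. By (7.1), the solutions $u^i$ converge in $C([0,\infty);H)$ and $V(Du^i)$ converges in $L^2$. As $V$ is a homeomorphism, along a subsequence $Du^i$ converges a.e. and $\varphi(|Du^i|)$ has an integrable majorant. We may therefore pass to the limit in the equation, and Korn's inequality bounds the full gradients. Thus every $u_0\in H$ generates a weak solution, and (7.1) still holds. In particular,
$$\int_0^\infty\!\!\int_\Omega\varphi(|\nabla u|)\le C\|u_0\|_H^2.\tag{7.2}$$

**Reduction by Baire's theorem.** Fix $Q=B\times J\Subset\Omega\times(0,T)$ and put $\gamma=2d/(d-1)$. Define
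$$F_1(u_0)=\int_Q|Du|^2,\qquad F_2(u_0)=\int_J\|V(Du)\|^2_{L^\gamma(B)}\,dt.$$
Both functionals are lower semicontinuous on $H$, by (7.1) and Fatou's lemma. By Sobolev's inequality, $F_2=\infty$ implies $\nabla V(Du)\notin L^2(Q)$.

We show that both are unbounded on every ball of $H$. Their sublevel sets are then closed and nowhere dense. Baire's theorem, applied to a countable base of cylinders $Q$, completes the proof.

**Perturbations that do not decay.** Fix $v_0\in H$ and $0<\varepsilon<1$. Since (a) fails, there is a sequence $\lambda\to\infty$ along which $\varphi(\lambda)/\lambda^{p_*}\to0$. All limits below are along this sequence.

Let $\kappa>0$ be a constant to be chosen, and define $\rho$ by $\kappa\rho^2\lambda^2=\varphi(\lambda)$. Then
$$\rho^{-d-2}\lambda^{-2}=\big(\kappa\lambda^{p_*}/\varphi(\lambda)\big)^{(d+2)/2}\to\infty,$$
and in particular $\rho\to0$. Let $n=\lceil\rho^{-d-2}\lambda^{-2}\rceil$. For large $\lambda$ we have $n\rho^d\approx\kappa/\varphi(\lambda)\to0$, so $B$ contains $n$ disjoint balls $B_\rho(x_i)$. Their union $S$ satisfies
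$$|S|\approx(\rho\lambda)^{-2}=\kappa/\varphi(\lambda)\to0.$$
Put
$$\chi=\lambda\rho^2\sum_{i=1}^nk\Big(\frac{x-x_i}\rho\Big),\qquad\psi=(\partial_1\chi)\,e_1.$$
Both functions are supported in $S$. With constants independent of $\kappa$,
$$\|\psi\|_H\approx1,\qquad|\chi|\le C\lambda\rho^2,\qquad|D\psi|\le C\lambda.$$

Let $u$ be the solution with datum $v_0+\varepsilon\psi$. Testing with $\psi$ gives
$$\int u(t)\cdot\psi=\varepsilon\|\psi\|_H^2+\int v_0\cdot\psi-\int_0^t\!\!\int A(Du):D\psi.\tag{7.3}$$
The second term on the right tends to zero because $|S|\to0$. By Young's inequality and (7.2), for $t\le T$ and any $\tau>0$ the modulus of the last term is at most
$$C\tau(\|v_0\|_H^2+1)+C_\tau T|S|\varphi(\lambda)\le C\tau(\|v_0\|_H^2+1)+C_\tau'T\kappa.$$
Choose first $\tau$ and then $\kappa$ small, independently of $\lambda$. For large $\lambda$ and a.e. $t\le T$ we get
$$c\varepsilon\le\int u(t)\cdot\psi=-\int\chi\,\partial_1u_1(t)\le C\lambda\rho^2\int_S|Du(t)|.$$
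Thus the mean of $|Du(t)|$ over $S$ is at least $c\varepsilon\lambda$. By Jensen's inequality and doubling,
$$\int_S|Du(t)|^2\ge c\varepsilon^2\rho^{-2}\to\infty,\qquad\int_S|V(Du(t))|^2\ge c|S|\varphi(c\varepsilon\lambda)\ge c_\varepsilon\kappa.$$
By Hölder's inequality, the second bound gives $\|V(Du(t))\|_{L^\gamma(B)}^2\ge c_\varepsilon\kappa|S|^{-1/d}\to\infty$.

Hence $F_1$ and $F_2$ tend to infinity along the data $v_0+\varepsilon\psi$. These data stay within distance $C\varepsilon$ of $v_0$, which proves the claim. ∎

## 8. Proof of Proposition 4

**(a)** In $\Omega=B_1$, let $u$ be the solution from Section 7 with datum $\psi=\rho^{-d/2}(\partial_1k)(x/\rho)\,e_1$, where $\rho<1$. Since $p=p_*$, both $\|\psi\|_2$ and $\|D\psi\|_p$ are independent of $\rho$. By (7.1) and (7.2), the energy norms of $u$ are bounded uniformly in $\rho$.

Testing with $\psi$ as in (7.3), and using Hölder's inequality, gives
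$$\int u(t)\cdot\psi\ge\|\psi\|_2^2-Ct^{1/p}\ge c\qquad(0\le t\le T_0),$$
with $T_0,c>0$ independent of $\rho$. So for a.e. such $t$,
$$\|\nabla u(t)\|_{L^2(B_\rho)}\ge c\rho^{-1},\qquad\|u(t)\|_{L^\infty(B_\rho)}\ge c\rho^{-d/2}.$$
Let $\rho\to0$.

**(b)** Put $a=p/(2-p)$. Then
$$1<a<d/2,\qquad(a+1)p=2a,\qquad(a+1)(p-1)=a-1,\qquad\gamma_*=\frac{\min\{d,\,2a+2\}}a.$$

*Case $d\le2a+2$.* We use a vector version of the known separable scalar solution (see [BDGL, §1.2]). Let $w=x|x|^{-a-1}$. Then
$$Dw=\nabla w=|x|^{-a-1}\Big(\mathrm{Id}-(a+1)\frac{x\otimes x}{|x|^2}\Big).$$
We have $A(Dw)\in W^{1,1}_{\rm loc}$ because $a<d$, and differentiation gives
$$\operatorname{div}A(Dw)=-c_0w,\qquad c_0=(d-1+a^2)^{\frac{p-2}2}\big(a-1+(a+1)(d-a)\big)>0.$$
Therefore
$$u(x,t)=\big(c_0(2-p)(1-t)\big)^{1/(2-p)}\,w(x),\qquad0<t<1,$$
solves (1.1) with $f=0$. It is a weak solution because $|w|^2\approx|\nabla w|^p\approx|x|^{-2a}$ is locally integrable. It lies in $C(I;L^\gamma_{\rm loc})$ for $\gamma<d/a$, while $|\nabla w|^2\approx|x|^{-2a-2}$ is not locally integrable.

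*Case $d>2a+2$.* Let $w=x(1-|x|^2)_+^n$ with $(n-1)(p-1)>2$. Then
$$Dw=(1-|x|^2)_+^{n-1}\big((1-|x|^2)\mathrm{Id}-2n\,x\otimes x\big).$$
The matrix factor does not vanish on $\overline{B_1}$, so $A(Dw)\in C_c^2$. For large $j$ put
$$\rho_j=2^{-j},\qquad M_j=j^{2/(2-p)},\qquad N_j=\big\lceil M_j^{-p}\rho_j^{2a+2-d}\big\rceil.$$
Then $N_j\to\infty$ and $N_j=o(\rho_j^{1-d})$. So the slab $(2\rho_j,4\rho_j)\times(0,1)^{d-1}$ contains $N_j$ disjoint balls $B_{\rho_j}(x_{ji})$, and different slabs are disjoint. Set
$$u^j=M_j\rho_j^{-a}\sum_{i=1}^{N_j}w\Big(\frac{x-x_{ji}}{\rho_j}\Big),\qquad u=\sum_ju^j.$$
By scaling,
$$\int|u^j|^\gamma\approx M_j^{\gamma-p}\rho_j^{2a+2-a\gamma},\qquad\int|\nabla u^j|^p\approx\rho_j^2,\qquad\|A(Du^j)\|_{W^{2,2}}^2\le Cj^{-2},\qquad\int|\nabla u^j|^2\approx j^2.$$
Thus $u$ has compact support, $u\in W^{1,p}\cap L^\gamma$ for all $\gamma<4/p$, and $f:=-\operatorname{div}A(Du)\in W^{1,2}$. So $u$ is a time-independent weak solution of (1.1) with $\nabla u\notin L^2_{\rm loc}$. ∎
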